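# A short proof of the central limit theorem for orthogonal array based designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Qian (2014) proved a central limit theorem for randomized orthogonal arrays and U designs of arbitrary strength, for continuous integrands. We give a short proof that treats both designs together and applies to every square-integrable integrand. Two second-moment estimates replace the random permutations by independent uniform variables. The moments of the resulting sum are found by counting tuples of rows twice, once forwards and once backwards.

## 1. The theorem

Fix integers $K\ge h\ge1$. Let $H=(H_i^k)$ be an $N\times K$ array with entries in $\{0,\dots,n-1\}$. We assume two things.

- $H$ is an *orthogonal array of strength $h$*: in any $h$ columns, each $h$-tuple of levels occurs in exactly $\lambda=N/n^h$ rows.
- $H$ is *free of coincidence defect*: rows $i\ne j$ agree in at most $h$ columns.

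The *randomized orthogonal array* [O92a] and the *U design* [T93] consist of the points $X_1,\dots,X_N\in[0,1)^K$ given respectively by

$$
X_i^k=\frac{\pi_k(H_i^k)+\eta_i^k}{n}
\qquad\text{and}\qquad
X_i^k=\frac{\pi_k(H_i^k)}{n}+\frac{\alpha_i^k+\eta_i^k}{N}.
$$

Here each $\pi_k$ is a uniform random permutation of $\{0,\dots,n-1\}$, and each $\eta_i^k$ is uniform on $[0,1)$. For each column $k$ and level $a$, the family $(\alpha_i^k:H_i^k=a)$ is a uniform random permutation of $\{0,\dots,N/n-1\}$. All these permutations and uniform variables are independent. In both designs the columns are independent, and each $X_i$ is uniform on the cube.

We estimate $\mu=\int f$ by $\hat\mu=N^{-1}\sum_i f(X_i)$. He and Qian also permute the rows at random, which does not change the law of $\hat\mu$.

Let $I_k$ denote integration over $x_k$. The ANOVA decomposition of $f\in L^2([0,1]^K)$ is

$$
f=\sum_{u\subseteq\{1,\dots,K\}}f_u,\qquad f_u=\prod_{k\in u}(1-I_k)\prod_{k\notin u}I_k\,f .
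$$

Thus $f_\emptyset=\mu$, and $f_u$ depends only on the coordinates in $u$ and integrates to zero in each of them. Put

$$
r=\sum_{|u|>h}f_u,\qquad \sigma^2=\int r^2 .
$$

The map $f\mapsto r$ is an orthogonal projection, and it sends bounded functions to bounded functions.

**Theorem.** *Let $f\in L^2([0,1]^K)$. For either design, along any sequence of such arrays with $\lambda/n\to0$,*

$$
\sqrt N(\hat\mu-\mu)\ \Rightarrow\ \mathcal N(0,\sigma^2)
\qquad\text{and}\qquad N\operatorname{Var}\hat\mu\to\sigma^2 .
$$

*If $f$ is vector valued with square-integrable components, then $\sqrt N(\hat\mu-\mu)\Rightarrow\mathcal N\big(0,\int rr^{\mathsf T}\big)$.*

Since $\lambda\ge1$, the hypothesis forces $n\to\infty$. It includes the case in which $\lambda$ is fixed and $N\to\infty$. The value $\sigma=0$ is allowed.

## 2. Previous results and what is new

**Previous results.** The case $h=\lambda=1$ is Latin hypercube sampling. There Owen [O92b] proved the theorem for bounded $f$, and Loh [L96b] proved it under a third-moment condition. For orthogonal arrays, variance formulas are due to Owen [O92a, O94] and Tang [T93].

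For $h=2$ and $\lambda=1$, Loh proved asymptotic normality by Stein's method. In [L96a] he treated randomized orthogonal arrays with $K=3$ under moment conditions, with a rate of convergence. In [L08] he treated both designs for all $K\ge3$ and smooth $f$.

For general strength, the best result I know is that of He and Qian [HQ14]. It is the central limit theorem above for $f$ continuous on $[0,1]^K$. Later papers give variance formulas [AKL16] and central limit theorems [HQ16, KAM17] for nested, sliced and related designs. I know these three papers only from their abstracts, and I am not aware of an earlier simplification of [HQ14].

He and Qian compute all moments under the design itself. They first estimate the conditional density of each point given the preceding points. They then bound a family of nested integrals by a weighted induction, and use a further case analysis to improve $O(\cdot)$ to $o(\cdot)$. The argument is repeated, partly as a sketch, for U designs.

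**What is new.**

1. *A simpler proof.* We use the law of the design only for two rows at a time. Higher moments are computed in a model built from independent variables, where they reduce to the elementary inequality (3). There are no conditional densities of many points and no induction over integrals. The U design costs one extra paragraph.
2. *A weaker hypothesis.* Continuity is replaced by $f\in L^2$, so discontinuous and unbounded integrands are covered.

Beyond basic measure theory, we use only the moment convergence theorem for the normal law, Lévy's continuity theorem and the Cramér–Wold device.

**Sources of the ideas.** Realizing a permutation as the ranks of independent uniform variables, and then comparing in mean square, is Hájek's method for linear rank statistics [H61]. Loh [L08] also passes to cell averages. The factor $(1-n)^{-d}$ in (6) is the one behind the variance formulas of Patterson [P54] and Owen [O94]. The sum $W$ below is a degenerate incomplete U-statistic, and moment methods for such sums are classical; see [BK78, dJ90]. No result from these papers is assumed.

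## 3. Proof

We write $\|\cdot\|$ for the $L^2$ norm, both of functions on the cube and of random variables. We may assume that $n\ge2$ and $\lambda\le n$.

By the two assumptions on $H$, the number of rows with prescribed entries in $a$ given columns is at most

$$
c(a)=\begin{cases}N/n^{a},&0\le a\le h,\\ 1,&a>h.\end{cases}\tag{1}
$$

The function $c$ is nonincreasing, because $c(h)=\lambda\ge1$.

Let $U_{k,a}$, for $1\le k\le K$ and $0\le a<n$, be independent uniform variables on $[0,1]$, independent of the $\alpha$'s and $\eta$'s. We realize the permutations as their ranks:

$$
\pi_k(a)=\#\{b:U_{k,b}<U_{k,a}\}.
$$

Define

$$
Y_i=\big(U_{1,H_i^1},\dots,U_{K,H_i^K}\big),\qquad W=\frac1{\sqrt N}\sum_{i=1}^N r(Y_i).
$$

Each $Y_i$ is uniform on the cube. Step 1 shows that $W$ is asymptotically normal. Steps 2 and 3 show that $\sqrt N(\hat\mu-\mu)-W\to0$ in $L^2$.

### Step 1. Counting forwards and backwards

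**Lemma 1.** *We have $EW^2=\sigma^2$ and $W\Rightarrow\mathcal N(0,\sigma^2)$.*

*Proof.* If $K=h$ then $r=0$, so assume $K>h$. Let $v$ be the set of columns in which row $i$ agrees with at least one of the rows $j_1,\dots,j_q$. Then

$$
E\big[r(Y_i)\mid Y_{j_1},\dots,Y_{j_q}\big]=0\qquad\text{if }|v|\le h. \tag{2}
$$

Indeed, the conditioning fixes the coordinates of $Y_i$ in $v$ and leaves the others independent and uniform. Each $f_u$ with $|u|>h$ integrates to zero in one of those other coordinates. In particular, $E\,r(Y_i)r(Y_j)=0$ for $i\ne j$, so $EW^2=\sigma^2$.

For integers $a,b\ge0$ with $a+b>h$, we have

$$
c(a)\,c(b)\le N,\qquad\text{and}\qquad c(a)\,c(b)\le N\lambda/n\quad\text{if }a,b\ge1. \tag{3}
$$

If $a$ or $b$ is zero, the product is $N\cdot1$. Otherwise, decrease $a$ and $b$ to positive integers with sum $h+1$. This does not decrease the product. Both integers are now at most $h$, so the product equals $N^2/n^{h+1}=N\lambda/n\le N$.

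Suppose first that $f$, and hence $r$, is bounded. Fix $p\ge1$ and expand

$$
EW^p=N^{-p/2}\sum_{i_1,\dots,i_p}E\prod_{s=1}^p r(Y_{i_s}).
$$

For positions $s\ne t$, let $v_{st}$ be the set of columns in which rows $i_s$ and $i_t$ agree. Call the family $(v_{st})$ the *pattern* of the tuple, and call $s$ and $t$ *neighbours* if $v_{st}\ne\emptyset$. There are at most $2^{Kp^2}$ patterns. By (2), we need only consider patterns with

$$
\Big|\bigcup_{t\ne s}v_{st}\Big|>h\qquad\text{for every }s. \tag{4}
$$

In such a pattern every position has a neighbour, so there are two cases.

*Case 1: some position has at least two neighbours.* Let $Q$ be the number of tuples with the given pattern. Relabel the positions so that this position, $s_0$, lies between two of its neighbours. This does not change $Q$. Put

$$
a_s=\Big|\bigcup_{t<s}v_{st}\Big|,\qquad b_s=\Big|\bigcup_{t>s}v_{st}\Big| .
$$

Then $a_s+b_s>h$ for every $s$ by (4), and $a_{s_0},b_{s_0}\ge1$.

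Choose the rows in the order $i_1,\dots,i_p$. When we reach $i_s$, the pattern and the earlier rows prescribe $a_s$ of its entries. Hence $Q\le\prod_s c(a_s)$. Choosing the rows in the reverse order gives $Q\le\prod_s c(b_s)$. Multiplying the two bounds and using (3), we get

$$
Q^2\le\prod_{s=1}^p c(a_s)\,c(b_s)\le N^p\,\frac\lambda n .
$$

Since $r$ is bounded, these patterns contribute $O(\sqrt{\lambda/n})$ to $EW^p$.

*Case 2: every position has exactly one neighbour.* Then $p$ is even and the positions are paired off. By (4), paired rows agree in more than $h$ columns, so they are the same row. The tuples in this case are therefore exactly those made of $p/2$ rows, each used twice, no two of which agree in any column. The corresponding $p/2$ points $Y_i$ are independent, so each such tuple gives the expectation $\sigma^p$.

There are $(p-1)!!$ pairings. For each, there are $N^{p/2}(1+O(1/n))$ choices of rows, because each chosen row excludes at most $KN/n$ rows from later choices.

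Thus $EW^p$ tends to $(p-1)!!\,\sigma^p$ for even $p$ and to $0$ for odd $p$. These are the moments of $\mathcal N(0,\sigma^2)$, which proves the lemma for bounded $f$.

For general $f$ and $\varepsilon>0$, choose a bounded $f'$ with $\|f-f'\|\le\varepsilon$, and define $r'$, $\sigma'$, $W'$ from it. The variance identity, applied to $f-f'$, gives $\|W-W'\|=\|r-r'\|\le\varepsilon$ for every array. So the characteristic functions of $W$ and $W'$ at a point $\theta$ differ by at most $|\theta|\varepsilon$. Also $|\sigma-\sigma'|\le\varepsilon$. Take the limit along the arrays, and then let $\varepsilon\to0$. ∎

### Step 2. Passing to cell averages

Put $S(g)=N^{-1/2}\sum_i g(X_i)$. Call the intervals $[a/n,(a+1)/n)$ *coarse* and the intervals $[a/N,(a+1)/N)$ *fine*.

Let $A_k$ average a function, in the variable $x_k$, over the coarse interval containing $x_k$. Let $B_k$ do the same over the fine interval. These operators are commuting orthogonal projections. Write $\bar g=A_1\cdots A_Kg$. The value $\bar g(X_i)$ depends only on the *labels* $P_i^k=\pi_k(H_i^k)$.

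For fixed $g\in L^2$, both $A_kg$ and $\bar g$ tend to $g$ in $L^2$ as $n\to\infty$. This is clear for continuous $g$, and follows in general by density.

**Lemma 2.** *If $n\to\infty$, then $\|\sqrt N(\hat\mu-\mu)-S(\bar r)\|\to0$.*

*Proof.* We first show that, for $g\in L^2$ and any column $k$,

$$
A_kg=0\quad\Longrightarrow\quad\|S(g)\|^2\le2\|g\|^2 . \tag{5}
$$

Fix $i\ne j$. Condition on $\pi_k$, on $X_j^k$, and on all columns of the design other than $k$. This fixes $X_j$ and all coordinates of $X_i$ except $X_i^k$. In the randomized orthogonal array, $X_i^k$ is then uniform on its coarse interval, so $E\,g(X_i)g(X_j)=0$. The same holds in the U design if $H_i^k\ne H_j^k$.

In the U design there remain, for each $j$, the $m-1$ rows $i\ne j$ with $H_i^k=H_j^k$, where $m=N/n$. For such a row, $X_i^k$ is conditionally uniform on the coarse interval of $X_j^k$ with the fine interval of $X_j^k$ removed. Let $Z$ be $X_i$ with its $k$th coordinate replaced by $X_j^k$. The conditional mean of $g(X_i)$ is

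$$
\frac{m\,A_kg(Z)-B_kg(Z)}{m-1}=-\frac{B_kg(Z)}{m-1}.
$$

Since the columns are independent, $Z$ is uniform on the cube. The Cauchy–Schwarz inequality gives $|E\,g(X_i)g(X_j)|\le\|g\|^2/(m-1)$.

So in both designs the terms with $i\ne j$ contribute at most $\|g\|^2$ to $\|S(g)\|^2$. The terms with $i=j$ contribute $\|g\|^2$. This proves (5).

Now $f-\bar f=\sum_k g_k$, where $g_k=A_1\cdots A_{k-1}(f-A_kf)$ satisfies $A_kg_k=0$. By (5),

$$
\|S(f)-S(\bar f)\|\le\sqrt2\sum_{k=1}^K\|f-A_kf\|\to0 .
$$

If $1\le|u|\le h$, the label vectors $(P_i^k)_{k\in u}$ take all $n^{|u|}$ values equally often as $i$ varies. Hence $S(\bar f_u)=\sqrt N\int f_u=0$. It follows that $S(\bar f)=\sqrt N\mu+S(\bar r)$, while $S(f)=\sqrt N\hat\mu$. ∎

### Step 3. Replacing ranks by uniform variables

**Lemma 3.** $\|S(\bar r)-W\|\to0$.

*Proof.* Expand the square. The $r(Y_i)$ are orthogonal by (2), and the law of $(X_i,Y_i)$ does not depend on $i$. Therefore

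$$
\|S(\bar r)-W\|^2=\|\bar r(X_1)-r(Y_1)\|^2+\frac1N\sum_j\sum_{i\ne j}E\big[\bar r(X_i)\,T_j\big],
$$

where $T_j=\bar r(X_j)-2r(Y_j)$. Note that $T_j$ is a function of $(P_j,Y_j)$ and that $\|T_j\|\le3\sigma$.

*The first term.* Given $Y_1^k=y$, the label $P_1^k$ is binomial with parameters $n-1$ and $y$. Also $|X_1^k-P_1^k/n|\le1/n$. So $X_1-Y_1\to0$ in probability, and $\|g(X_1)-g(Y_1)\|\to0$ for every continuous $g$ on $[0,1]^K$. Since $X_1$ and $Y_1$ are uniform,

$$
\|\bar r(X_1)-r(Y_1)\|\le\|\bar r-g\|+\|g(X_1)-g(Y_1)\|+\|g-r\| .
$$

The right side tends to $2\|r-g\|$, which can be made arbitrarily small. So the first term tends to zero.

*The second term.* Condition on $(P_j,Y_j)$. The labels $P_i^1,\dots,P_i^K$ remain independent. If $H_i^k=H_j^k$, then $P_i^k=P_j^k$. Otherwise $P_i^k$ is uniform on the $n-1$ values other than $P_j^k$, by symmetry among the variables $U_{k,a}$ with $a\ne H_j^k$.

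The function $\bar f_u$ depends only on the labels in $u$, and it sums to zero over each of them. Averaging one such label over its $n-1$ other values therefore multiplies $\bar f_u$ by $-1/(n-1)$. Hence

$$
E\big[\bar f_u(X_i)\mid P_j,Y_j\big]=(1-n)^{-d_u(i,j)}\,\bar f_u(X_j), \tag{6}
$$

where $d_u(i,j)$ is the number of columns in $u$ in which rows $i$ and $j$ differ. For $|u|>h$ we have $\|\bar f_u\|\le\sigma$, so

$$
\big|E[\bar f_u(X_i)\,T_j]\big|\le3\sigma^2\,(2/n)^{d_u(i,j)} .
$$

Group the rows $i\ne j$ by the set $v\subseteq u$ of columns in $u$ in which they agree with row $j$. Then $|v|\le h$, and (1) gives

$$
\sum_{i\ne j}\Big(\frac2n\Big)^{d_u(i,j)}
\le\sum_{v\subseteq u,\ |v|\le h}\frac N{n^{|v|}}\Big(\frac2n\Big)^{|u|-|v|}
\le3^{|u|}\frac N{n^{|u|}}\le3^K\frac\lambda n .
$$

Summing over the sets $u$ with $|u|>h$ shows that the second term is $O(\lambda/n)$. ∎

### Conclusion

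Lemmas 2 and 3 give

$$
\big\|\sqrt N(\hat\mu-\mu)-W\big\|\to0 .
$$

Lemma 1 now yields the normal limit. Since $E\hat\mu=\mu$ and $\|W\|=\sigma$, we also get $N\operatorname{Var}\hat\mu\to\sigma^2$. For vector-valued $f$, apply the scalar result to each linear combination of the components and use the Cramér–Wold device. This proves the theorem. ∎

## 4. The condition $\lambda/n\to0$ cannot be dropped

This remark is not needed for the proof. Let $K>h$, and suppose that $n\to\infty$ and $\lambda/n\to\rho>0$. Take $f=f_u$ with $|u|=h+1$ and $\|f\|=1$, so that $\sigma=1$. We have

$$
(1-n)^{-d_u(i,j)}=\prod_{k\in u}\frac{n\,\mathbf 1\{H_i^k=H_j^k\}-1}{n-1}.
$$

Expand this product and sum over all $i$, including $i=j$. For each proper subset $v$ of $u$, exactly $N/n^{|v|}$ rows agree with row $j$ on $v$. Only row $j$ itself agrees on all of $u$. The sum is therefore $(n^{h+1}-N)/(n-1)^{h+1}$, and (6) gives

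$$
\|S(\bar f)\|^2=\frac{n^{h+1}-N}{(n-1)^{h+1}}\,\|\bar f\|^2\to1-\rho .
$$

By Lemma 2, $N\operatorname{Var}\hat\mu\to1-\rho<1$. Convergence in law to $\mathcal N(0,1)$ would force $\liminf N\operatorname{Var}\hat\mu\ge1$ by Fatou's lemma. So the conclusion of the theorem fails along every such sequence of arrays.
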